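\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}

\title{Every rational rectangle\\ has a simple perfect squaring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A dissection of a rectangle into squares is \emph{perfect} if the squares have pairwise different sizes, and \emph{simple} if no smaller rectangle is formed by two or more of them. We prove that every rectangle with commensurable sides has a dissection that is both simple and perfect. For a $p\times q$ rectangle of bounded aspect ratio, $O(\log p)$ squares suffice, which is optimal, and no four of them meet at a point.

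The construction substitutes planar electrical networks with three terminals into one another. The aspect ratio is obtained exactly by means of a digit expansion, and the sizes of the squares are told apart in the $2$-adic and $3$-adic metrics.
\end{abstract}

\section*{Introduction}

The study of squared rectangles goes back to Dehn \cite{Dehn}, who proved in 1903 that a rectangle can be cut into finitely many squares if and only if its sides are commensurable. The problem is much harder if the squaring must be \emph{perfect}, that is, made of squares of pairwise different sizes. Sprague \cite{Sprague} and Brooks, Smith, Stone and Tutte \cite{BSST40} showed in 1940 that Dehn's condition is still sufficient. The idea is to take any squaring and to cut its squares further, each in a different way. The result is therefore full of smaller squared rectangles.

A squaring that contains no smaller squared rectangle is called \emph{simple}. In the electrical correspondence of \cite{BSST40}, simple squarings come from $3$-connected planar maps. Every such map provides a candidate, but the map decides the aspect ratio, and prescribed ratios have been reached one at a time. A simple perfect squared square was found in \cite{BSST47}, and the smallest one by Duijvestijn \cite{Dui}. The $2\times1$ rectangle was treated by Federico \cite{Fed70} and by Brooks \cite{Brooks}, who described a procedure and carried it out for this ratio; see \cite{Fed79} for a survey. To our knowledge, it has not been proved that all rational ratios occur. Even when the ratio is left free, the asymptotic number of simple perfect squarings is the subject of recent work and open questions \cite{Enum}.

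Another line of research concerns the number of squares. For coprime $p\ge q$, Kenyon \cite{Kenyon} proved that a $p\times q$ rectangle needs at least $\log_2p$ squares and that $O(p/q+\log p)$ are enough; see also Walters \cite{Walters}. These squarings are not required to be perfect or simple.

\bigbreak

We show that Dehn's condition is sufficient for the existence of a simple perfect squaring. Moreover, as long as $p/q$ stays bounded, the two requirements cost only a constant factor: $O(\log p)$ squares still suffice (Theorem~\ref{thm:main}). As far as we know, this bound is new even for perfect squarings that are allowed not to be simple.

Cutting a square further amounts to substituting a network with two terminals for an edge, which always leaves a smaller rectangle. We substitute networks with three terminals instead. As with the rotors of \cite{BSST40}, a network with threefold symmetry behaves from the outside like a star with three equal arms. Our first task is to build analogues of the perfect squared squares, namely networks that behave exactly like the unit star and in which no two currents are forced to be equal. They combine planar duality with the classical harmonic extension rule on the Sierpi\'nski gasket \cite{Kigami}. The second task is to reach the ratio $p/q$. We do so with chains of rings that read the digits of a number, in the manner of the resistor ladders used in digital-to-analogue converters. Seen in the $2$-adic metric, these chains are almost independent of $p$ and $q$, and a compactness argument then excludes all accidental equalities.

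\bigbreak

Two questions remain. Our constant is very large and we do not compute it, so the construction does not compete with computer searches. The constant also depends on a bound for $p/q$, and we do not know whether Kenyon's estimate $O(p/q+\log p)$ holds uniformly for simple perfect squarings.

\paragraph{Outline} Section~\ref{sec:def} states the main theorem and introduces networks with three terminals and their substitution. The networks equivalent to the unit star are built in Section~\ref{sec:gadgets}, and the chains in Section~\ref{sec:chains}. Section~\ref{sec:proof} assembles them and proves the theorem.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Squarings and networks}\label{sec:def}

\subsection{Squared rectangles}

A \emph{squaring} of a rectangle is a dissection into finitely many squares, whose number is its \emph{order}. It is \emph{perfect} if its order is at least $2$ and no two squares have the same size. It is \emph{simple} if no proper subset of at least two squares forms a rectangle. A \emph{cross} is a point that belongs to four squares.

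\begin{thm}\label{thm:main}
For every $M\ge1$ there is a constant $c_M$ such that, for all positive integers $q\le p\le Mq$, the $p\times q$ rectangle has a simple perfect squaring without crosses, of order at most $c_M\log(2p)$.
\end{thm}

With Dehn's theorem, this shows that a rectangle has a simple perfect squaring if and only if its sides are commensurable. By Kenyon's lower bound, the order is optimal up to the value of $c_M$ when $p$ and $q$ are coprime.

\medskip

A \emph{network} is a connected loopless plane graph with a distinguished edge, the \emph{battery}. Its vertices are called \emph{nodes}, and its other edges are unit resistors. The \emph{potential} $\varphi$ equals $1$ and $0$ at the ends of the battery and is harmonic at the other nodes. The \emph{dual potential} $\psi$ is defined on the faces, up to a constant, by the rule that its increment across an edge is the current in that edge.

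We use the correspondence of \cite{BSST40}. Suppose that no current vanishes, and associate with the resistor that joins the nodes $w,w'$ and separates the faces $F,F'$ the square $[\psi(F),\psi(F')]\times[\varphi(w),\varphi(w')]$. These squares tile a rectangle of height $1$, whose width is the total current. Each node becomes a horizontal segment, bordered by the squares of its edges, and each face becomes a vertical segment in the same way. We consider three conditions:
\begin{itemize}
\item[(P)] no two resistors carry currents of the same absolute value;
\item[(N)] $\varphi$ takes distinct values at distinct nodes of a common face;
\item[(F)] $\psi$ takes distinct values at distinct faces around a common node.
\end{itemize}
Note that (N) implies that no current vanishes. The \emph{medial graph} has a vertex for each edge of the network, including the battery, and an \emph{arc} for each corner between two consecutive edges. For a set $X$ of vertices, $\partial(X)$ denotes the number of arcs that leave $X$.

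\begin{lem}\label{lem:square}
Under {\rm(N)} and {\rm(F)}, the squaring has no cross, and every set $X$ of squares that forms a rectangle satisfies $\partial(X)=4$.
\end{lem}

\begin{proof}
Each arc matches two corners located at the same point. They belong to two squares that are adjacent along a segment, or to a square and the whole rectangle. At a cross there would be two arcs. If they match the two upper squares and the two lower squares, then a single node passes through the cross and two faces end there, against (F). Otherwise a single face passes through it and two nodes end there, against (N).

Without crosses, at most two corners lie at any point. If $X$ forms a rectangle, all corners of its squares are then matched within $X$, except the four corners of this rectangle.
\end{proof}

\subsection{Triads and frames}

Networks with three terminals are conveniently described by their medial graphs. A \emph{diagram} is a connected graph drawn in a disc, with vertices of degree $4$ or $6$ and with six arcs that end on the boundary circle. Its regions are properly coloured in black and white. The black regions are its \emph{nodes} and the white ones its \emph{faces}. Three nodes, the \emph{terminals}, and three faces, the \emph{sides}, touch the circle. The \emph{dual} diagram is obtained by exchanging the colours.

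If all vertices have degree $4$, we regard each of them as a unit resistor between its two nodes, and we call the diagram a \emph{triad}. The smallest examples we need are the \emph{star} with three edges and its dual, the \emph{triangle} $\Delta$. If all vertices have degree $6$, the diagram is a \emph{frame} and its vertices are \emph{cells}. We picture a cell as a triangle on its three nodes. A cell can be \emph{filled} with any diagram, by gluing the six arcs.

A frame is \emph{solid} if $\partial(X)\ge6$ for every nonempty set $X$ of cells, where arcs ending on the circle are counted. This property is invariant under duality. A triad is \emph{solid} if it is obtained by filling all cells of a solid frame with stars.

\begin{lem}\label{lem:solid}
Let a cell be filled with a solid frame, whose set of cells is $H$, and let $X$ be a set of vertices of the resulting graph that meets $H$. Then $\partial(X\cup H)\le\partial(X)$. If $X$ does not contain $H$, at least three arcs join $X\cap H$ to $H\setminus X$. In particular, filling cells of a solid frame with solid frames gives a solid frame.
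\end{lem}

\begin{proof}
We have $\partial(X\cup H)+\partial(X\cap H)\le\partial(X)+\partial(H)$ and $\partial(H)=6\le\partial(X\cap H)$. If $e$ arcs join the two parts of $H$, then $6+2e=\partial(X\cap H)+\partial(H\setminus X)\ge12$.
\end{proof}

Let $\omega=e^{2i\pi/3}$, $\theta=\omega-\omega^2=\sqrt{-3}$ and $\KK=\QQ(\omega)$. Give the terminals of a triad the values $1,\omega,\omega^2$ in counterclockwise order, and extend harmonically. The value $z(w)\in\KK$ is the \emph{position} of the node $w$. The \emph{form} of an edge is the difference of the positions of its ends, and is defined up to sign. Integrating the forms across the edges gives the \emph{dual positions} of the faces, up to translation.

Forms describe the currents under all boundary conditions. Indeed, write $f\in\KK$ as $\sum_j\gamma_j\omega^j$ with rational coefficients of sum zero. If the terminals have real potentials $\varphi_0,\varphi_1,\varphi_2$, put
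\[
[f]=\textstyle\sum_j\gamma_j\varphi_j .
\]
A difference $f$ of two positions, or of two dual positions, then corresponds to the difference $[f]$ of potentials, or of dual potentials.

A triad has \emph{weight} $Y$ if the current that enters it at the terminal $\omega^j$ is $Y\omega^j$ for each $j$. In other words, it behaves like a star whose arms have conductance $Y$. In that case the dual positions of the sides form an equilateral triangle with edge vectors $Y\omega^j$, and the dual positions are harmonic on the dual triad. Therefore:
\begin{equation}\label{eq:dual}
\text{duality turns the weight $Y$ into $3/Y$ and multiplies all forms by $\theta/Y$,}
\end{equation}
up to a common root of unity.

A \emph{weighted frame} has a positive rational weight on each cell. Its positions, and its weight if it has one, are defined by replacing each cell with a star whose arms have that conductance. The \emph{map} of a cell is the $\QQ$-linear part $A:\KK\to\KK$ of the affine map that sends $1,\omega,\omega^2$ to the positions of its nodes. If each cell is filled with a triad of the same weight as the cell, these positions do not change, and a form $f$ of the filling becomes $Af$.

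\begin{lem}\label{lem:tutte}
In a solid weighted frame, the maps of all cells are invertible. In a solid triad that has a weight, distinct nodes have distinct positions, and distinct faces have distinct dual positions. The latter lie in the triangle spanned by the dual positions of the sides.
\end{lem}

\begin{proof}
Consider the plane graph formed by the triangles of the cells and by a triangle on the terminals. It is a triangle or is $3$-connected. Indeed, a separation by at most two nodes would give a closed curve that cuts off some cells and crosses at most four arcs. By Tutte's theorem \cite{Tutte} (see \cite[Section~12.2]{RG} for positive weights), the positions give a straight-line embedding with strictly convex faces. Hence the cells are non-degenerate triangles with disjoint interiors, which contain no node. The centres of the stars are the centroids of these triangles. The statement on faces follows by applying the same argument to the dual frame.
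\end{proof}

\subsection{Rings and hexagons}

The \emph{ring} is the frame made of the seven inner faces of an octahedron. It has terminals $w_0,w_1,w_2$ and inner nodes $w'_0,w'_1,w'_2$. For $\{j,k,l\}=\{0,1,2\}$, it has a \emph{corner cell} $w_jw'_kw'_l$ of weight $\lambda$ and a \emph{side cell} $w'_jw_kw_l$ of weight $\mu$. Its \emph{core} $w'_0w'_1w'_2$ has weight $\nu$. Kirchhoff's law shows that $w'_j$ has position $-r\omega^j$ and that the ring has weight $Y$, where
\begin{equation}\label{eq:ring}
L=\frac{\lambda+\mu}3,\qquad r=\frac{L}{2L+\lambda+\nu},\qquad Y=\mu+(2-r)L .
\end{equation}
We allow $\mu=0$, and $\mu=\nu=0$, in which case the cells of weight zero are omitted. Suppose that the outer and inner nodes lie at $u\omega^j$ and $-u'\omega^j$; we call $u$ and $u'$ the \emph{radii}. Up to multiplication by a root of unity, the maps of the corner cells and side cells are then respectively
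\begin{equation}\label{eq:maps}
x+y\theta\mapsto\frac{2u-u'}3\,x+u'y\theta,\qquad\quad
x+y\theta\mapsto\frac{u-2u'}3\,x+uy\theta .
\end{equation}

The \emph{hexagon} is made of six cells around a central node, with weights alternately $1$ and $\varepsilon$. Every second outer node is a terminal. Its cells have positions $\omega^j(1,P,0)$ and $\omega^j(P,\omega,0)$ respectively, and it has weight $h(\varepsilon)$, where
\begin{equation}\label{eq:hex}
P=\frac{1+\varepsilon\omega}{2(1+\varepsilon)},\qquad
h(\varepsilon)=\frac{1+3\varepsilon+\varepsilon^2}{2(1+\varepsilon)} .
\end{equation}

All these frames are solid. To see this, join the six boundary arcs to one extra vertex. The three kinds of rings become the cube with doubled edges, $K_{2,3}$ with doubled edges plus a triangle, and $K_4$ with doubled edges. The hexagon becomes a wheel with six spokes, whose rim edges have multiplicities alternately $2$ and $3$. Each of these graphs is $6$-edge-connected.

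\begin{prop}\label{prop:all}
For every positive rational $Y$, there is a solid frame that has weight $Y$ when all its cells have weight $1$.
\end{prop}

\begin{proof}
The set $W$ of such numbers contains $1$. It is closed under products, by substitution, and under inverses, by \eqref{eq:dual}. The ring with $\lambda=1$ and $\mu=0$ has weight $(3+2\nu)/(5+3\nu)$, which thus belongs to $W$ whenever $\nu\in W\cup\{0\}$. So $W$ contains $3/5$, $5/8$ and $h(1)=5/4$, hence $2$, $3$ and $5$. The value $\nu=3$ gives $9/14$, hence $7$. Any larger prime is of the form $3a+5b$ with $a,b\ge1$. The value $\nu=a/b$ gives $(2a+3b)/(3a+5b)$, and we conclude by induction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Separated triads of weight one}\label{sec:gadgets}

A triad is \emph{separated} if its forms are nonzero and pairwise distinct up to sign. The valuations $v_2$ and $v_3$ of $\QQ$ extend uniquely to $\KK$, with $v_3(\theta)=1/2$. This section proves the following result.

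\begin{thm}\label{thm:gadget}
There is an integer $c_0$ such that, for every $k\ge0$, there is a solid separated triad $G_k$ of weight $1$ all of whose forms satisfy
\[
|v_2(f)|\le c_0\qquad\text{and}\qquad|v_3(f)+k|\le c_0 .
\]
\end{thm}

\subsection{Two substitutions}

We say that $f\in\KK\setminus\{0\}$ is \emph{odd} if $v_3(f)\notin\ZZ$. For $f=x+y\theta$, this means that $v_3(x)>v_3(y)$. The forms $\omega^j\theta$ of the triangle $\Delta$ are odd.

For a triad $T$ that has a weight, let $ST$ be obtained by filling the three cells of the ring with $\mu=\nu=0$ with copies of $T$. Thus $S^k\Delta$ is a Sierpi\'nski gasket graph. By \eqref{eq:ring} and \eqref{eq:maps}, the weight is multiplied by $3/5$. The forms of $ST$ are the numbers $\omega^j\sigma(f)$, where $f$ is a form of $T$ and
\[
\sigma(x+y\theta)=(3x+y\theta)/5 .
\]
The map $5\sigma$ sends the lattice $\theta\ZZ[\omega]$ into itself. Its determinant and its Euclidean norm are both $3$. In particular, $\sigma$ preserves $v_2$.

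\begin{lem}\label{lem:gasket}
If $f$ is odd, then $v_3(\sigma(f))=v_3(f)$. If $T$ is separated and has only odd forms, the same holds for $ST$.
\end{lem}

\begin{proof}
For odd $f$ we have $\sigma(f)=(1+\eta)y\theta/5$ with $v_3(\eta)\ge3/2$. This proves the first claim. It also shows that $g=\pm\omega^j\sigma(f)$ satisfies $g/\bar g\equiv-\omega^{2j}\pmod 3$. The three cube roots of unity are distinct modulo $3$, so $g$ determines $j$, and then $\pm f$.
\end{proof}

Now let $a\ge1$ and $\varepsilon=(3/5)^a$. Let $H_k$ be the hexagon whose cells of weight $1$ are filled with $S^k\Delta$ and whose cells of weight $\varepsilon$ are filled with $S^{k+a}\Delta$. Its weight is $3(3/5)^kh(\varepsilon)$.

\begin{lem}\label{lem:hex}
The map $A$ of any cell of the hexagon satisfies $v_3(Af)=v_3(f)-1/2$ for all odd $f$. For fixed $k$, the triad $H_k$ is separated when $a$ is large enough.
\end{lem}

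\begin{proof}
Modulo $\theta$ we have $\omega\equiv1$ and $P\equiv1/2\equiv-1$. So the nodes of each cell are congruent to $0$, $1$, $-1$ in some order, and its three edge vectors, oriented cyclically, are all congruent to $1$ or all to $-1$. We may assume that $v_3(f)=1/2$. Then $f=\alpha(\omega-\omega^2)+\beta(\omega^2-1)$, where $\alpha,\beta$ are $3$-integral rationals and $\alpha+\beta$ is a unit. Hence $Af\equiv\pm(\alpha+\beta)$ is a unit.

The forms of $H_k$ are of two types,
\[
5^{-k}\omega^j(\alpha+\beta P)\qquad\text{and}\qquad5^{-k-a}\omega^j(\alpha\omega+\beta P),
\]
where $\alpha,\beta$ are integers, not both zero, of absolute value at most $2\cdot3^k$ and $2\cdot3^{k+a}$ respectively. Two forms in the same cell are distinct up to sign by Lemma~\ref{lem:gasket}. In the first type, $\alpha+\beta P$ is a $3$-adic unit, so $2\alpha+\beta\ne0$. As $a\to\infty$, we have $P\to1/2$ in $\mathbb C$. The forms of the first type thus stay away from $0$, while those of the second type tend to $0$.

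It remains to compare two different cells of the same type, with indices $j\ne j'$. An equality up to sign reads $\xi P=\xi'$, where $\xi=\beta\omega^j\mp\beta'\omega^{j'}$ and $\xi'$ is $\alpha\omega^j\mp\alpha'\omega^{j'}$ times a root of unity. By \eqref{eq:hex},
\[
\xi\,(5^a+3^a\omega)=2\xi'\,(5^a+3^a).
\]
So $5^a+3^a$ divides $3^a(\omega-1)\xi$ in $\ZZ[\omega]$. Being prime to $3$, it divides $\xi$. But $|\xi|\le4\cdot3^{k+a}<5^a$ for large $a$. Hence $\xi=\xi'=0$, which forces $\alpha=\beta=0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gadget}}

The weight of $H_k$ contains the unwanted factor $h(\varepsilon)$. We invert it by duality and cancel it with a second hexagon.

Choose $a$ so large that $H_k,\dots,H_{k+5}$ are separated. For $k\le j\le k+5$, the forms of $H_j$ are $3$-adic units, and so is $h(\varepsilon)$. By \eqref{eq:dual}, the dual $H_j^\star$ is separated, has weight $(5/3)^j/h(\varepsilon)$, and all its forms have valuation $v_3=-j-1/2$. By Lemma~\ref{lem:gasket}, the triads
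\[
E_j=S^jH_j^\star\qquad\text{and}\qquad S^aE_j
\]
are separated and their forms have this same valuation. Their weights are $1/h(\varepsilon)$ and $\varepsilon/h(\varepsilon)$.

Let $G_k$ be the hexagon whose cells of weight $1$ are filled with $E_k,E_{k+1},E_{k+2}$ and whose cells of weight $\varepsilon$ are filled with $S^aE_{k+3},S^aE_{k+4},S^aE_{k+5}$. It has weight $1$. By Lemma~\ref{lem:hex}, the forms in the cell that involves $E_j$ have valuation $v_3=-j-1$, so $G_k$ is separated. It is solid by Lemma~\ref{lem:solid}, since duality has turned the initial triangles into stars.

Finally, take $a$ divisible by a large power of $2$.  Then $\varepsilon$ is $2$-adically as close to $1$ as we wish, so $h(\varepsilon)$ and the maps of the hexagon are close to their values at $\varepsilon=1$, which are invertible. Each form goes through two hexagons and one duality, and these change $v_2$ by a bounded amount that does not depend on $k$. The operation $S$ does not change $v_2$. \qed

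%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Chains of rings}\label{sec:chains}

From now on $B=48^2=2^8\cdot3^2$.

\subsection{Reading digits}

\begin{lem}\label{lem:digit}
Let $d\in[0.29,0.5]$ be rational and $L=329/(1920\,d)$. Take the ring with $(\lambda,\mu)=(1-L,\,4L-1)$, and fill its core with the ring with
\[
(\lambda,\mu,\nu)=\Bigl(1-\frac{25L}{18},\ \frac{65L}{18}-1,\ \frac1{x'}-1\Bigr),\qquad 0<x'<1 .
\]
All these weights are positive, and this \emph{double ring} has weight $1/x-1$, where $x=d+x'/B$. Its three radii are proportional to $x$, $6x-1/L$ and $48(x-d)=x'/48$.
\end{lem}

\begin{proof}
Positivity holds because $0.34<L<0.6$. Consider any ring with $\mu=(b-2)L-c$ and $\lambda=3L-\mu$, and put $c'=c+(7-b-1/b)L$. By \eqref{eq:ring}, we have $r=L/(L/b+\nu+c')$ and $Y+c=(b-r)L$. In terms of $x=1/(Y+c)$ and $x'=1/(\nu+c')$, this reads
\[
x=\frac1{bL}+\frac{x'}{b^2},\qquad r=\frac{x'}{bx}.
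\]
Apply this to the outer ring with $(b,L,c)$ equal to $(6,L,1)$, which gives $c'=1+5L/6$. Then apply it to the inner ring with $(8,\,20L/27,\,1+5L/6)$, which gives $c'=1$. The lemma follows, since $1/6+27/(36\cdot160)=329/1920$.
\end{proof}

Fix a compact interval $I\subset(0,\infty)$, and a power $N$ of $5$ with $N\ge5B$ and $N\ge500\max I$. In the rest of this section, constants and finite sets depend only on $I$ and $N$. For $n\ge1$, a number $Y\in I$ is \emph{$n$-admissible} if $B^nY$ is an integer divisible neither by $2^8$ nor by $3^2$.

Given such a $Y$, choose an integer $m$ prime to $6$ with $mY/N\in[0.38,0.388]$. This is possible because $m$ ranges over an interval of length at least $4$. Put
\[
x_0=10-25\,mY/N\in[0.3,0.5].
\]
For $0\le k<n$, choose a digit $d_k\in N^{-1}\ZZ$ such that $x_{k+1}=B(x_k-d_k)$ lies in $[0.3,0.5]$. This is possible because $B/N\le0.2$, and $d_k\in[0.29,0.5]$. The numbers $X_k=NB^{n-k}x_k$ are integers, and
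\begin{equation}\label{eq:X}
X_0\equiv-25\,mB^nY\pmod{B^n},\qquad X_k\equiv X_0\pmod{B^{n-k+1}} .
\end{equation}
By admissibility, $v_2(X_k)$ and $v_3(X_k)$ are therefore less than $8$.

The \emph{chain} of $Y$ is the following nested sequence of rings. The first ring has $\lambda=3/5$ and $\mu=0$; its three corner cells are the \emph{top cells}. Then come the double rings of the digits $d_0,\dots,d_{n-1}$, and a last core of weight $1/x_n-1$. Finally, all weights are multiplied by $N/m$. By \eqref{eq:ring} and Lemma~\ref{lem:digit}, the first ring has $r=x_0/5$, and the chain has weight $(N/m)(10-x_0)/25=Y$. The double ring of $d_k$ is \emph{stage} $k$. We include the top cells in stage $0$, and the last core is stage $n$. The outer radius of the $k$-th double ring is $48^{-k}x_k/5$.

\subsection{Filling a chain}

The weights of the cells of all chains belong to a finite set. For each of them, fix a frame given by Proposition~\ref{prop:all}, and fill the cells with these frames. The cells of the resulting solid frame are called \emph{slots}. They have weight $1$, and each stage has a bounded number of them, which we number from $1$.

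By Lemma~\ref{lem:digit}, the radii at stage $k$ are $48^{-k}$ times affine functions of $x_k$. So the map of a slot of stage $k$ is
\[
48^{-k}(U+x_kV),
\]
where the pair $(U,V)$ of linear maps belongs to a finite set. Moreover, $V$ is invertible. Indeed, the coefficients of $x_k$ in the radii $(u,u')$ of a ring are proportional to $(0,1)$ for the top cells, and to $(1,6)$ or $(6,48)$ in a double ring, so that \eqref{eq:maps} gives invertible maps. The last core has a nonzero scalar map, and Lemma~\ref{lem:tutte} applies to the fixed frames.

Let $\cA$ be the set of all the maps $V+U/x_k$ that occur in some chain, together with all the maps $V$. They are all invertible. When $n-k$ is bounded, $x_k$ takes finitely many values. When $n-k\to\infty$, we have $1/x_k\to0$ both $2$-adically and $3$-adically. Hence every sequence in $\cA$ has a subsequence that is constant, or converges in both metrics to one of the maps $V$. It follows that, for some integer $c_1$,
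\[
|v_\pi(Af)-v_\pi(f)|\le c_1\qquad(A\in\cA,\ f\ne0,\ \pi\in\{2,3\}).
\]

We shall use $21$ chains with the same $n$. Put $c_2=c_0+c_1+8$. The \emph{colour} of a slot consists of its chain, its number, and its stage modulo $c_2$. Assign distinct multiples $\kappa$ of $4c_2$ to the finitely many colours, and fill each slot with the corresponding triad $G_\kappa$. Each chain becomes a solid triad with $O(n)$ edges. An edge that has form $f$ in $G_\kappa$, and lies in a slot of stage $k$, has in its chain the form
\begin{equation}\label{eq:form}
N^{-1}48^{k-2n}X_k\,Af,\qquad A=V+U/x_k\in\cA .
\end{equation}

\begin{lem}\label{lem:colour}
Consider two slots, of stages $k$ and $k'$, and forms $f$ and $f'$ of the triads that fill them. Let $A,A'\in\cA$, and let $X,X'$ be integers whose valuations at $2$ and $3$ are less than $8$. If $48^kXAf$ and $48^{k'}X'A'f'$ differ by a root of unity, the two slots are the same.
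\end{lem}

\begin{proof}
Comparing $v_2$ gives $4|k-k'|\le2c_2$. Comparing $v_3$ gives $|(k-\kappa)-(k'-\kappa')|\le2c_2$. So $|\kappa-\kappa'|<4c_2$, and the slots have the same colour. Since $|k-k'|<c_2$, they also have the same stage.
\end{proof}

\begin{lem}\label{lem:local}
In a filled chain, consider the difference of the positions of two distinct nodes that lie on a common face or both in stage $0$, or the difference of the dual positions of two distinct faces around a common node. It is nonzero and equal to $48^{-k}(\alpha+x_k\beta)$ for some $k$, where $(\alpha,\beta)$ belongs to a finite subset of $\KK^2$.
\end{lem}

\begin{proof}
It is nonzero by Lemma~\ref{lem:tutte}. It is a sum of boundedly many forms from at most two consecutive stages $k$ and $k+1$, and $x_{k+1}=B(x_k-d_k)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Squaring a rectangle}\label{sec:proof}

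\subsection{General description of the network}

Fix $M$, and let $q\le p\le Mq$. We start from the \emph{wheel}, which is the frame with three cells $\mathsf{oab}$, $\mathsf{obc}$, $\mathsf{oca}$ around a central node $\mathsf o$. We add a battery between $\mathsf a$ and $\mathsf b$, and leave $\mathsf c$ free. For rationals $s\in[0.60,0.61]$ and $t\in[0.70,0.71]$, give the three cells weights $Y_1,Y_2,Y_3$ proportional to
\[
\frac{3(t-s)}{2s-1},\qquad1+s-2t,\qquad2t-s .
\]
Kirchhoff's law at $\mathsf o$ and $\mathsf c$ shows that $\mathsf a,\mathsf b,\mathsf o,\mathsf c$ have potentials $1,0,s,t$. We choose the common factor so that the total current is $p/q$.

Next, for $i=1,2,3$, take rationals $r_i\in[1/8,1/7]$ and $L_i\in[Y_i/4,Y_i/3]$. Fill the $i$-th cell with the ring of weights
\begin{equation}\label{eq:head}
\lambda_i=(5-r_i)L_i-Y_i,\qquad\mu_i=(r_i-2)L_i+Y_i,\qquad\nu_i=(r_i+1/r_i-7)L_i+Y_i .
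\end{equation}
By \eqref{eq:ring}, this ring has parameters $r_i$, $L_i$ and weight $Y_i$. We call the result the \emph{head}. It has $13$ nodes and $21$ cells. Its weights lie in a compact interval $I\subset(0,\infty)$ that depends only on $M$, and we apply Section~\ref{sec:chains} to this interval. If the nine weights \eqref{eq:head} are $n$-admissible, we fill the $21$ cells with their filled chains. This gives a network with $O(n)$ unit resistors and total current $p/q$.

Fix $2$-adic integers $\hat s,\hat t,\hat r_i,\hat L_i$ $(i=1,2,3)$ that are algebraically independent over $\QQ$, with $\hat r_i\equiv3\pmod4$ and $\hat L_i$ odd.

\begin{defn}
For $J\ge2$, the network is \emph{$J$-tuned} if $n\ge J$ and, modulo $2^J\ZZ_2$,
\[
s\equiv\hat s,\qquad t\equiv\hat t,\qquad r_i\equiv\hat r_i,\qquad B^nL_i\equiv\hat L_i,\qquad B^nY_i\equiv0 .
\]
\end{defn}

Theorem~\ref{thm:main} follows at once from the next three propositions, which are proved in the remaining subsections.

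\begin{prop}\label{prop:exist}
For each $J$ there is a constant $c$ such that, whenever $q\le p\le Mq$, there is a $J$-tuned network of total current $p/q$ with $n\le c\log(2p)$.
\end{prop}

\begin{prop}\label{prop:limit}
If $J$ is large enough in terms of $M$, every $J$-tuned network satisfies {\rm(P)}, {\rm(N)} and {\rm(F)}.
\end{prop}

\begin{prop}\label{prop:simple}
If the network satisfies {\rm(P)}, {\rm(N)} and {\rm(F)}, its squaring is simple and perfect and has no cross.
\end{prop}

\subsection{Choice of the parameters}

\begin{proof}[Proof of Proposition~\ref{prop:exist}]
Implied constants may depend on $M$ and $J$. Choose $s$ and $t$ once and for all in their intervals and residue classes, with powers of $5$ as denominators. Each $Y_i$ is then a fixed rational multiple of $p/q$. We treat the three rings separately and omit the index $i$. Write the denominator of $Y$ as $q'$ times a divisor of $6^\ell$, where $q'$ is prime to $6$. Then $q'=O(p)$ and $\ell=O(\log(2p))$. Take $n\ge\ell+J$. Then $q'B^nY$ is an integer divisible by $3\cdot2^J$.

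Let $e$ be a fixed power of $5$ with $e\ge168\cdot2^J$. By the Chinese remainder theorem, there is an integer $u\in[q'e/8,\,q'e/7]$ with
\[
u\equiv1\ (\mathrm{mod}\ q'),\qquad u\equiv\hat rq'e\ (\mathrm{mod}\ 2^J),\qquad u\equiv q'e\ (\mathrm{mod}\ 3).
\]
Put $r=u/(q'e)$. We look for $L$ of the form $ueg/B^n$, where the integer $g$ satisfies
\[
g\equiv-q'B^nY\ (\mathrm{mod}\ q'),\qquad ueg\equiv\hat L\ (\mathrm{mod}\ 2^J),\qquad g\equiv1\ (\mathrm{mod}\ 3).
\]
The condition $L\in[Y/4,Y/3]$ leaves for $g$ an interval of length $B^nY/(12ue)$. This exceeds $3\cdot2^Jq'$ as soon as $B^n$ is a large enough multiple of $p^2$. So one value $n=O(\log(2p))$ suits the three rings.

The numbers $B^nL=ueg$, $B^nL/r=q'e^2g$ and $B^n(rL+Y)=(u^2g+q'B^nY)/q'$ are integers. By \eqref{eq:head}, so are $B^n\lambda$, $B^n\mu$ and $B^n\nu$. Modulo $12$, they are congruent to the unit $B^nL$ multiplied by $5-r$, $r-2$ and $r+1/r-7$. Since $r\equiv1\pmod3$ and $r\equiv3\pmod4$, none of them is divisible by $3$ or by $4$. Hence the weights are $n$-admissible, and the network is $J$-tuned.
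\end{proof}

\subsection{Absence of coincidences}

We prove Proposition~\ref{prop:limit} by contradiction. Suppose that there is a sequence of $J$-tuned networks, with $J\to\infty$, that all violate the same condition. The ratio $p/q$ may vary along the sequence. All limits below are $2$-adic, and we pass to subsequences freely. In particular, we assume that the integer $m$ of each chain is constant. We denote the limits $\hat s,\hat t,\hat r_i,\hat L_i$ by $s,t,r_i,L_i$; they behave as independent indeterminates.

In one ring of the head, write the potentials of the terminals as $\bar\varphi+y_j$, where $y_0+y_1+y_2=0$. The inner nodes then have potentials $\bar\varphi-ry_j$. All these numbers converge, and in the limit $y_0$ and $y_1$ are linearly independent over $\QQ$.

For a cell $C$ of the head and $f\in\KK$, let $[f]_C$ be the value of $[f]$ for the potentials of the nodes of $C$, and let $\langle f\rangle_C$ be its limit. Let $W_C$ be the limit of $B^n$ times the weight of $C$, and let $\cI_C$ be the $\QQ$-vector space of all numbers $W_C\langle f\rangle_C$. For $\{j,k,l\}=\{0,1,2\}$, formula \eqref{eq:head} gives the following bases.
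\[
\begin{array}{lll}
\text{cell} & W_C & \text{basis of }\cI_C\\[2pt]
\text{corner} & (5-r)L & L(5-r)(2-r)\,y_j,\quad L(5-r)\,r\,(y_k-y_l)\\
\text{side} & (r-2)L & L(2-r)(1-2r)\,y_j,\quad L(2-r)(y_k-y_l)\\
\text{core} & (r+1/r-7)L & L(r^2-7r+1)\,y_0,\quad L(r^2-7r+1)\,y_1
\end{array}
\]
In particular, $f\mapsto\langle f\rangle_C$ is injective.

\begin{lem}\label{lem:indep}
Let $C\ne C'$ be cells of the head. Then:
\begin{itemize}
\item[\rm(a)] $\cI_C\cap\cI_{C'}=\{0\}$;
\item[\rm(b)] if $\langle f\rangle_C=\pm\langle f'\rangle_{C'}$, then $f$ and $f'$ differ by a root of unity.
\end{itemize}
\end{lem}

\begin{proof}
(a) Different rings involve different indeterminates $L_i$. In one ring, setting $r=5$ kills the spaces of the corner cells and is injective on the other spaces. Setting $r=2$ kills those of the side cells and is injective on that of the core. For two corner cells, divide by $L(5-r)$ and set $r=0$, then $r=2$. For two side cells, divide by $L(2-r)$ and compare the coefficients of $r$, then the constant terms.

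(b) Consider a rational linear relation, with coefficients of sum zero, between the limit potentials of the $13$ nodes. The coefficient of $r_i$ shows that the three inner nodes of ring $i$ have the same coefficient. The potentials $0,1,s,t$ satisfy no such relation. So our relation is a combination of the three relations that equate the sum over the inner nodes of a ring with the sum over its terminals.

Now $\langle f\rangle_C\mp\langle f'\rangle_{C'}=0$ is such a relation, and it involves at most six nodes. If two rings contributed to it, it would involve more. If exactly one did, its coefficients would be $\pm\gamma\ne0$ on six nodes. The cells would then be disjoint, and the three coefficients on $C$ could not have sum zero. Hence all coefficients cancel. So the two sides are the same rational multiple of the difference between two common nodes of $C$ and $C'$. Both $f$ and $f'$ are then equal to this multiple of $\theta$, up to roots of unity.
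\end{proof}

\paragraph{Condition (P).} Suppose that two distinct edges, in the chains of $C$ and $C'$, carry the same current up to sign. By \eqref{eq:form},
\[
48^kX_k\,[Af]_C=\pm48^{k'}X'_{k'}\,[A'f']_{C'} .
\]
We may assume that $C,C',f,f'$ are constant and that $A$ and $A'$ converge to elements of $\cA$. The two brackets then have nonzero limits. Since $v_2(X_k)$ and $v_2(X'_{k'})$ are bounded, $k-k'$ is bounded, and we may assume that it is constant.

If $n-k$ is bounded, we may assume that $X_k,X'_{k'},A,A'$ are constant too. In the limit,
\[
\langle48^{k-k'}X_kAf\rangle_C=\pm\langle X'_{k'}A'f'\rangle_{C'} .
\]
By Lemma~\ref{lem:indep}(b), or by injectivity if $C=C'$, the two vectors differ by a root of unity. By Lemma~\ref{lem:colour}, the two edges lie in the same slot. The displayed equality then gives $f=\pm f'$, although $G_\kappa$ is separated.

If $n-k\to\infty$, then $A\to V$ and $A'\to V'$. By \eqref{eq:X}, $X_k\to-25mW_C$ and $X'_{k'}\to-25m'W_{C'}$. In the limit, we obtain an equality between nonzero elements of $\cI_C$ and $\cI_{C'}$, so $C=C'$ by Lemma~\ref{lem:indep}(a). Hence $48^{k-k'}Vf=\pm V'f'$. Lemma~\ref{lem:colour} again shows that the slots are the same, so that $f=\pm f'$, a contradiction.

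\paragraph{Conditions (N) and (F) inside a chain.} Suppose that the violation concerns two nodes of the same chain, or two faces around a node that is not a node of the head. By Lemma~\ref{lem:local}, we have $[\alpha+x_k\beta]_C=0$ with $\alpha+x_k\beta\ne0$, and we may assume that $C,\alpha,\beta$ are constant. Along a subsequence, $x_k$ is constant or $1/x_k\to0$. In both cases a fixed nonzero vector $g$, equal to $\alpha+x_k\beta$, to $\beta$ or to $\alpha$, satisfies $\langle g\rangle_C=0$. This contradicts injectivity.

\medskip

The remaining cases involve only the head and the top cells. The map of a top cell of $C$ is $U+x_0V$ with $V$ invertible, and $B^nx_0\to-25mW_C/N$. The filling of a top cell is a solid triad, which we may assume constant. By Lemma~\ref{lem:tutte}, we get:
\begin{itemize}
\item[$(*)$] the difference of $B^n\varphi$ between two distinct nodes of this filling, and the difference of $B^n\psi$ between two distinct faces of it, tend to nonzero elements of $\cI_C$.
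\end{itemize}

\paragraph{Condition (N) across chains.} Consider two nodes on a common face that do not belong to a common chain. Any two nodes of the head on a common face belong to a common cell, so at least one of our nodes is not a node of the head. At the nodes of the head, $B^n\varphi\to0$. At any other node of a top cell of $C$, it tends to a nonzero element of $\cI_C$ by $(*)$. The two limits are distinct by Lemma~\ref{lem:indep}(a).

\paragraph{Condition (F) at a node of the head.} Call \emph{wheel faces} the five faces of the wheel with its battery, and normalise $\psi$ to vanish on one of them. Two wheel faces around a common node are separated by the battery or by a single cell of the wheel. The difference of $\psi$ is then $\pm p/q$ or some $\pm Y_iy_j$, which is nonzero for large $J$. It remains to consider two faces that are not both wheel faces. We show that the limit $\Psi$ of $B^n\psi$ separates them.

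Since $B^nY_i\to0$, we have $\Psi=0$ on all wheel faces, which we now regard as a single face. With this convention, each terminal of a ring is surrounded by three cells of this ring, and each inner node by four. Let two distinct faces around such a node belong to the same cell $C$, or to consecutive cells $C$ and $C'$. By $(*)$, the difference of $\Psi$ is the sum of an element of $\cI_C$ and an element of $\cI_{C'}$, not both zero. It is nonzero by Lemma~\ref{lem:indep}(a). In particular, around a node of the wheel, $\Psi$ is a nonzero multiple of $L_i$ on the faces inside ring $i$. This also separates the faces that lie in different rings.

We are left with two faces in opposite cells around an inner node $w'_j$. If they lie in the two corner cells, go from one to the other through the core. At $r=5$ the contributions of the corner cells vanish, and the full current into the core does not.

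Finally, let one face lie in the core and the other in the side cell. Label the terminals $w'_j,w'_l,w'_k$ of the core by $1,\omega,\omega^2$, and go through the corner cell $w_kw'_jw'_l$. We evaluate at $r=2$, where the contribution of the side cell vanishes. The corner cell contributes its full current
\[
\tfrac13(5-r)L\,(-2ry_j+ry_l-y_k),\qquad\text{which becomes}\qquad3L(y_l-y_j).
\]
The core $C$ contributes $W_C\langle g\rangle_C$. Here $g$ is the limit of the sum of the forms that leave the terminal $1$ between the side $(1,\omega)$ and our face, divided by the weight of the chain. At $r=2$ this contribution is $9L$ times the value of $[g]$ for the potentials $(y_j,y_l,y_k)$. The total can thus vanish only if $g=(1-\omega)/3$, which has negative imaginary part.

We claim that $g$ has nonnegative imaginary part. The top cell at the terminal $1$ has positions $(1,-\rho\omega^2,-\rho\omega)$ with $\rho=x_0/5$, and its second node lies on the side $(1,\omega)$. After division by $-\rho$, these positions tend to $(0,\omega^2,\omega)$. The currents that enter the cell at the first two nodes, divided by the weight of the chain, thus tend to $1$ and $2\omega^2-\omega$. So the normalised dual positions of the three sides of this cell tend to $0$, $1$ and $\omega-2\omega^2=(1+3\theta)/2$. By Lemma~\ref{lem:tutte}, $g$ is a convex combination of these three points, which proves the claim.

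\medskip

Every case leads to a contradiction, and Proposition~\ref{prop:limit} is proved. \qed

\subsection{Simplicity}

\begin{proof}[Proof of Proposition~\ref{prop:simple}]
By (P) and Lemma~\ref{lem:square}, the squaring is perfect and has no cross. The network is obtained by filling the three cells of the wheel with solid frames $H_1,H_2,H_3$, and then all the resulting cells with stars. Before these fillings, the battery is joined to the three cells by $2$, $1$ and $1$ arcs. The first cell is joined to each of the others by $2$ arcs, and these two are joined by $3$ arcs. Hence any one or two of the $H_i$ have $\partial\ge6$.

We first show that a set $X$ of cells with $\partial(X)\le4$ is empty or contains all cells. By Lemma~\ref{lem:solid}, $X$ splits at most one of the $H_i$. If it splits $H_i$, the same lemma applied to the complement of $X$ gives $\partial(X\setminus H_i)\le4$. Then $X\setminus H_i$ is empty, and $X\subset H_i$ contradicts solidity. So $X$ is a union of sets $H_i$, and the claim follows.

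Now let $X$ be a proper subset of at least two squares that forms a rectangle, so that $\partial(X)=4$. The three edges of a star are pairwise joined by arcs. Hence $\partial(X)$ does not increase if we move each star entirely to the side of the cut that holds most of its edges. By the claim, the set obtained is empty or contains all stars.

In the first case, each star has at most one edge in $X$, so $4=\partial(X)\ge2|X|$. Thus $X$ consists of two squares that form a rectangle. They have the same size, against (P).

In the second case, each resistor outside $X$ sends two arcs to $X$, so there are one or two such resistors. In both cases, $\partial(X)=4$ forces one of them to be joined to the battery by two arcs. But the four arcs of the battery lead to four different stars. Two of them enter $H_2$ and $H_3$. The other two run along the side $\mathsf{ab}$ of a chain in $H_1$, and they enter two different top cells. This contradiction shows that the squaring is simple.
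\end{proof}

\end{document}
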